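\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Rop}{\mathsf{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\define}{\textbf}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Des}{Des}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Kernels and recursions for flagged Schur modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the subquotients of Anderson's filtration of a flagged Schur module for every $\Gamma$-free diagram, clear or not, and every partial flag. The Nadeau-Spink-Tewari recursion, which was asserted for all clear diagrams, turns out to fail for some of them. We prove it for clear diagrams that are $\Gamma$-free or \%-avoiding, and show that the first class is maximal in a natural sense. For arbitrary diagrams and strictly increasing flags, we characterize when a kernel takes the expected form after a column is repeated sufficiently often. We also obtain a positive, terminating recursion for northwest diagrams and rooted forests with any partial flag.
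\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A diagram $D$ determines a flagged Schur module, spanned by products of minors of a generic lower-triangular matrix. Its character $\fS_D$ is a Schubert polynomial when $D$ is the Rothe diagram of a permutation \cite{kp}, and is given by Demazure operators when $D$ is \%-avoiding \cite{magyar,rs}. Much less is known for other diagrams.

Nadeau, Spink, and Tewari found a positive recursion for Schubert polynomials \cite{nst}. It uses the Bergeron-Sottile operators $\Rop_kf=f(x_1,\ldots,x_{k-1},0,x_k,\ldots)$. Anderson explained this recursion by a filtration of modules, and his main theorem \cite[Theorem~5.5]{anderson} asserts that
\begin{equation}\label{e.nst}
 \fS_D=\Rop_1\fS_D+\sum_{k\in\Des(D)}x_k\,\Rop_{k+1}\fS_{s_kD}
\end{equation}
for every \emph{clear} diagram. (The terms are recalled in \S\ref{s.kernel}.) He deduces that \eqref{e.nst} determines the characters of \emph{translucent} diagrams, and describes obstacles to treating partial flags \cite[Appendix~A]{anderson}.

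In fact, \eqref{e.nst} fails for the clear diagram
\begin{equation}\label{e.bad}
 D_*=\big[\{1\},\{3\},\{1,5\},\{3,5\},\{1,3,4,5\}\big].
\end{equation}
So there are two questions: where is the recursion true, and what replaces it when the diagram is not clear or the flag is partial?

Call $D$ \emph{$\Gamma$-free} if, for each $y$, the columns containing $y$ are nested once the rows below $y$ are removed. This class contains all northwest diagrams and all translucent diagrams. Our main result, Theorem~\ref{t.main}, gives a recursion for every $\Gamma$-free diagram and every partial flag, with no clearness hypothesis. Its terms are characters of modules defined by orders of vanishing, and it reduces to \eqref{e.nst} for clear diagrams and complete flags. No larger class with the same closure properties satisfies \eqref{e.nst} (Corollary~\ref{c.max}).

We also go beyond $\Gamma$-free diagrams. Theorem~\ref{t.percent} proves \eqref{e.nst}, in a stronger form, for clear \%-avoiding diagrams. Theorem~\ref{t.stable} applies to arbitrary diagrams: for strictly increasing flags, a connectivity condition decides whether a kernel has the expected form once the relevant column is repeated often enough. Finally, Theorem~\ref{t.positive} gives a positive recursion, involving only flagged Schur modules, that determines the characters of northwest diagrams and rooted forests for all partial flags. This covers all multiples of Rothe diagrams, which need not be translucent. We do not have a criterion deciding \eqref{e.nst} for each individual clear diagram.

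The filtration is Anderson's. The geometry in \S\ref{s.sat} is modelled on Magyar's configuration varieties \cite{magyar-bw,magyar}, and Bruns and Conca \cite{bc} describe other products of maximal minors by vanishing conditions. The combinatorics in \S\ref{s.apps} adapts the unflagged branching rules of Reiner-Shimozono \cite{rs} and Liu \cite{liu-forest,liu}.

After fixing notation in \S\ref{s.flagged}, we bound the kernels from both sides in \S\ref{s.kernel}. In \S\ref{s.sat} we show that the upper bound is attained for $\Gamma$-free diagrams. The main results are in \S\S\ref{s.recursion}--\ref{s.stable}, and applications are in \S\ref{s.apps}.

\section{Flagged Schur modules}\label{s.flagged}

We work over a field $\kk$ of any characteristic. Extending scalars does not change characters, so we take $\kk$ algebraically closed. Write $[j]=\{1,\ldots,j\}$.

\subsection{Diagrams and flags}

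A \define{diagram} $D$ is a finite list of subsets of $[n]$, its \define{columns}; empty columns are ignored. A \define{box} is a pair $e=(v,C)$ with $v\in C$, and $D\setminus e$ is obtained by removing $v$ from this one column. We identify row $i$ with the set of columns containing $i$. The sets $C\cap[j]$ are the \define{truncations} of $C$.

A \define{flag} is a vector $b\in\mathbb{Z}_{\geq0}^n$, and $b_i$ is the \define{level} of row $i$. The \define{standard} flag is $b_i=i$. Partial flags $E_n\twoheadrightarrow\cdots\twoheadrightarrow E_1$ correspond to weakly increasing $b$, via $b_i=\dim E_i$.

Let $Z_b=(z_{ij})$ be the matrix with independent variables in positions $j\leq b_i$ and zeros elsewhere. Write $z_i$ for its $i$th row and $\Delta_{C,J}$ for its minors. The \define{flagged Schur module} is
\[
 E^D_b=\mathrm{span}\Big\{\prod_{C\in D}\Delta_{C,J_C}\ :\ |J_C|=|C|\Big\}\subseteq\kk[Z_b].
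\]
The lower-triangular group $B$ acts through right multiplication on $Z_b$, with $z_{ij}$ of weight $x_j$. The character of $E^D_b$ is $\fS_{D,b}$, or just $\fS_D$ when $b$ is standard.

Let $\rho^k$ be the flag with $\rho^k_i=i$ for $i<k$ and $\rho^k_i=i-1$ for $i\geq k$. Deleting the $k$th column of the lower-triangular matrix produces $Z_{\rho^k}$, so
\begin{equation}\label{e.R}
 \fS_{D,\rho^k}=\Rop_k\fS_D.
\end{equation}

\subsection{Orders of vanishing}

For a nonempty $S\subseteq[n]$, consider the matrices of shape $Z_b$ whose rows indexed by $S$ satisfy a linear relation with all coefficients nonzero. Let $Y_S$ be the closure of this set. If $y$ is any row of maximal level in $S$, then $Y_S$ is also the closure of the locus $z_y\in\mathrm{span}(z_i:i\in S\setminus y)$. In particular, $Y_S$ is irreducible, and the rows other than $y$ are unconstrained on it.

Let $\nu_S(f)$ be the order of vanishing of $f$ at a general point of $Y_S$; this is the minimum order over all points of $Y_S$. It is additive on products. By choosing the same $y$ for both sets, we see that
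\begin{equation}\label{e.mono}
 \nu_S\geq\nu_{S'}\quad\text{if $S\subseteq S'$ have the same maximal level.}
\end{equation}

A \define{signed diagram} is a formal integer combination of columns. Let $m_S(D)$ be the number of columns of $D$ containing $S$, counted with their coefficients.

\begin{definition}
For a signed diagram $D$, let $H^D_b$ be the $B$-module of polynomials $f\in\kk[Z_b]$ that are homogeneous of degree $m_{\{i\}}(D)$ in each row $z_i$ and satisfy $\nu_S(f)\geq m_S(D)$ for all $S$.
\end{definition}

A minor on rows $C\supseteq S$ vanishes on $Y_S$. Hence $E^D_b\subseteq H^D_b$ for every diagram. We say $(D,b)$ is \define{saturated} if equality holds.

\section{Bergeron-Sottile maps and their kernels}\label{s.kernel}

\subsection{Lowering one level}

Fix a diagram $D$, a flag $b$, and a row $v$ of level $k\geq1$. Let $\eps_v$ be the $v$th unit vector. Setting $z_{vk}=0$ gives a surjection of $B$-modules $E^D_b\to E^D_{b-\eps_v}$, with kernel $N_v=E^D_b\cap(z_{vk})$. The variable $z_{vk}$ spans the one-dimensional $B$-module $K_k$ of character $x_k$. Put
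\[
 U=\{v\}\cup\{i:b_i<k\},\qquad \partial_vD=D-U+(U\setminus v),
\]
the latter being a signed diagram.

If $e=(v,C)$ is a box with $C\subseteq U$, then $\Delta_{C,J\cup k}=\pm z_{vk}\Delta_{C\setminus v,J}$ for $J\subseteq[k-1]$. Therefore
\begin{equation}\label{e.lower}
 z_{vk}E^{D\setminus e}_b\subseteq N_v.
\end{equation}
We call $e$ \define{exact} if this is an equality.

\begin{definition}
A set $S\ni v$ is \define{shielded} if no column contains it, or if some row $w\neq v$ of level $k$ belongs to every column containing it. Row $v$ is \define{full} if $\{v\}$ is shielded. A box $(v,C)$ is a \define{border cell} if $C\subseteq U$ and $\{a,v\}$ is shielded for every $a\in U\setminus C$.
\end{definition}

\begin{lemma}\label{l.kernel}
We have $H^D_b\cap(z_{vk})=z_{vk}H^{\partial_vD}_b$. If $v$ is full, then $H^{\partial_vD}_b=0$. If $e=(v,C)$ is a border cell, then $H^{\partial_vD}_b=H^{D\setminus e}_b$.
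\end{lemma}

\begin{proof}
If $v\in S\subseteq U$, then $z_{vk}$ vanishes on $Y_S$, so $\nu_S(z_{vk})=1$. For any other $S$, the row $z_v$ is unconstrained on $Y_S$, so $\nu_S(z_{vk})=0$. Thus $\nu_S(z_{vk})=m_S(D)-m_S(\partial_vD)$, which gives the first statement.

Let $g\in H^{\partial_vD}_b$; it has degree $m_{\{v\}}(D)-1$ in $z_v$. If row $v$ is empty, then $g=0$. If it is contained in another row $w$ of level $k$, then $\nu_{\{v\}}(g)\geq\nu_{\{v,w\}}(g)\geq m_{\{v\}}(D)$ by \eqref{e.mono}. This exceeds the degree, so again $g=0$.

Now let $e$ be a border cell. The numbers $m_S(D\setminus e)$ and $m_S(\partial_vD)$ agree unless $v\in S\subseteq U$ and $S\not\subseteq C$. In that case they are $m_S(D)$ and $m_S(D)-1$, and we must show $\nu_S(g)\geq m_S(D)$. Such an $S$ is shielded. So either $m_S(D)=0$, or there is a row $w\notin U$ of level $k$ with
\[
 \nu_S(g)\geq\nu_{S\cup w}(g)\geq m_{S\cup w}(D)=m_S(D).\qedhere
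\]
\end{proof}

\begin{corollary}\label{c.step}
If $v$ is full, then $N_v=0$. If $e=(v,C)$ is a border cell and $(D\setminus e,b)$ is saturated, then $e$ is exact. In either case, if $(D,b-\eps_v)$ is saturated, then so is $(D,b)$.
\end{corollary}

\begin{proof}
The first two statements follow from Lemma~\ref{l.kernel} and \eqref{e.lower}, which also show that $H^D_b\cap(z_{vk})\subseteq E^D_b$. Each locus $Y_S$ for $b-\eps_v$ lies in the one for $b$, so setting $z_{vk}=0$ maps $H^D_b$ into $H^D_{b-\eps_v}$. If the latter equals $E^D_{b-\eps_v}$, then $H^D_b$ and $E^D_b$ have the same image and the same kernel.
\end{proof}

\subsection{Clear diagrams}

We recall the terminology of \cite{anderson}. A diagram is \define{$k$-full} if row $k$ is contained in row $k+1$. It has a \define{descent} at $k$ if there is a column $C$ with $\max C=k$ such that $C'\cap[k]\subseteq C$ for every column $C'$ containing $k$ but not $k+1$. In that case $s_kD$ is obtained by deleting $e=(k,C)$ and exchanging rows $k$ and $k+1$. A diagram is \define{clear} if, for each $k$, it is $k$-full or has a descent at $k$.

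For the flag $\rho^{k+1}$, these two conditions say precisely that row $k$ is full, or that $e$ is a border cell. Rows $k$ and $k+1$ have the same level in this flag, so $\fS_{D\setminus e,\rho^{k+1}}=\Rop_{k+1}\fS_{s_kD}$.

\begin{lemma}\label{l.iff}
A clear diagram satisfies \eqref{e.nst} if and only if, for every descent $k$, the border cell is exact for the flag $\rho^{k+1}$.
\end{lemma}

\begin{proof}
Since $\rho^{k+1}-\eps_k=\rho^k$, the characters of the kernels $N_k$ add up to $\fS_D-\Rop_1\fS_D$. Full rows contribute zero. By \eqref{e.lower}, a descent contributes at least $x_k\Rop_{k+1}\fS_{s_kD}$, coefficient by coefficient, with equality just when the cell is exact.
\end{proof}

\begin{example}\label{ex.bad}
The diagram $D_*$ of \eqref{e.bad} is $2$-full and $4$-full. It has descents at $1$, $3$, and $5$, given by the columns $\{1\}$, $\{3\}$, and $\{1,3,4,5\}$. So it is clear. For $b=\rho^4=(1,2,3,3,4)$, we have
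\[
 \Delta_{15,13}\Delta_{35,14}-\Delta_{15,14}\Delta_{35,13}=z_{11}z_{33}z_{51}z_{54}.
\]
Multiplying by $z_{11}z_{31}\Delta_{1345,1234}\neq0$ gives an element of $N_3$ of weight $x_1^5x_2x_3^2x_4^2$. After deleting $e=(3,\{3\})$ only four columns remain, so no weight of $z_{33}E^{D_*\setminus e}_b$ is divisible by $x_1^5$. Hence $e$ is not exact, and \eqref{e.nst} fails.
\end{example}

\begin{remark}
This kernel is not spanned by the products of minors it contains, contrary to \cite[Lemma~4.2]{anderson}. That lemma identifies the flagged module with a pushout, namely the unflagged module modulo the products indexed by non-flagged fillings. In general the pushout is larger.

Using the pushout as the definition does not rescue \eqref{e.nst}. Take the clear diagram $D=[\{2\},\{2,4\},\{2,5\}]$ and the monomial $x_1x_2^2x_3^2$. Its three flagged fillings are $(1|23|23)$, $(2|13|23)$, and $(2|23|13)$. They become equal in the pushout, by the relation $(1|23)-(2|13)+(3|12)=0$. On the other hand, the only fillings of $s_2D$ of weight $x_1x_2x_4^2$ are $(14|24)$ and $(24|14)$, and these are flagged and independent. So the coefficient would be at most $1$ on the left of \eqref{e.nst} and at least $2$ on the right.
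\end{remark}

\section{$\Gamma$-free diagrams}\label{s.sat}

\begin{definition}
A diagram is \define{$\Gamma$-free} if, for each $y$, the truncations $C\cap[y]$ of the columns $C\ni y$ are totally ordered by inclusion.
\end{definition}

Equivalently, the columns can be ordered (lexicographically) so that the incidence matrix avoids $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. Up to rotation this is the usual condition, cf.~\cite{liu}. Note that we do not permute the rows.

\begin{proposition}\label{p.sat}
If $D$ is $\Gamma$-free and $b$ is weakly increasing, then $(D,b)$ is saturated.
\end{proposition}

The proof occupies the rest of this section.

\subsection{A tower of projective lines}

We build families $\cS_y$ of subsets of $[y]$; such families appear in \cite{lehel}. Start with $\cS_0=\{\emptyset\}$. Given $\cS_{y-1}$, choose in it a chain
\[
 \emptyset=A_0\subset A_1\subset\cdots\subset A_{y-1}=[y-1],\qquad |A_j|=j,
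\]
containing $C\cap[y-1]$ for every column $C\ni y$. Then adjoin the sets $A_j\cup y$ to form $\cS_y$.

To see that the choice is possible, we check two properties by induction. First, $\cS_y$ contains $C\cap[y]$ for every column $C$, by construction. Second, any two members $T\subset S$ of $\cS_y$ are joined by a chain in $\cS_y$ with steps of size one. Indeed, if $y\in T$ we use the sets $A_j\cup y$, and otherwise $T\subseteq S\setminus y$ both lie in $\cS_{y-1}$. Since $D$ is $\Gamma$-free, these properties provide the next chain.

Fix a complete flag of vector spaces $F_1\subset\cdots\subset F_n$. Let $X_y$ parametrize collections of subspaces $V_S\subseteq F_y$, for $S\in\cS_y$, such that $\dim V_S=|S|$, $V_{[i]}=F_i$, and $V_T\subseteq V_S$ when $T\subseteq S$. We also write $V_S$ for the tautological bundles, and set
\[
 \ell_j=V_{A_j\cup y}/V_{A_j},\qquad u_j=V_{A_j}/V_{A_{j-1}},\qquad W_j=V_{A_j\cup y}/V_{A_{j-1}}.
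\]
There are exact sequences $0\to u_j\to W_j\to\ell_j\to0$, and $\ell_{y-1}$ is trivial. The map $X_y\to X_{y-1}$ is a tower of $\PP^1$-bundles: one chooses the line $\ell_{j-1}\subset W_j$ for $j=y-1,\ldots,1$ in turn. So $X_y$ is smooth, irreducible, and projective.

\subsection{Regularity}

An \define{edge bundle} on $X_y$ is a line bundle $V_S/V_T$, with $T\subset S$ in $\cS_y$ and $|S\setminus T|=1$. Each $V_S$ is filtered by edge bundles. In analogy with Castelnuovo-Mumford regularity, call a vector bundle $\cF$ \define{regular} if
\[
 H^i(X_y,\cF\otimes M)=0
\]
whenever $i\geq1$ and $M$ is a tensor product of at most $i$ edge bundles. Repeated factors and the empty product are allowed.

\begin{lemma}\label{l.twist}
If $\cF$ is regular and $S\in\cS_y$, then $\cF\otimes\det V_S^*$ is regular, and the map $H^0(\cF)\otimes\bigwedge^{|S|}F_y^*\to H^0(\cF\otimes\det V_S^*)$ is surjective.
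\end{lemma}

\begin{proof}
Let $q=y-|S|$, and write $\mathrm{D}^j$ for divided powers. Trivializing $\det F_y$ identifies $\bigwedge^{|S|}F_y^*\to\det V_S^*$ with the last map of the exact Koszul complex
\[
 \textstyle 0\to\mathrm{D}^qV_S\to\cdots\to V_S\otimes\bigwedge^{q-1}F_y\to\bigwedge^qF_y\to\bigwedge^q(F_y/V_S)\to0.
\]
The bundle $\mathrm{D}^jV_S$ is filtered by products of $j$ edge bundles. So for $i$ and $M$ as above, $H^{i+j}(\cF\otimes M\otimes\mathrm{D}^jV_S)=0$ for all $j\geq0$, which gives regularity. Similarly $H^j(\cF\otimes\mathrm{D}^jV_S)=0$ for $j\geq1$, which gives surjectivity.
\end{proof}

\begin{lemma}\label{l.regular}
The structure sheaf of $X_y$ is regular.
\end{lemma}

\begin{proof}
We use induction on $y$; the variety $X_1$ is a point. Let $M$ be a product of $t\leq i$ edge bundles, with $i\geq1$. The edge bundles not pulled back from $X_{y-1}$ are the $\ell_j$ and the quotients $W_j/\ell_{j-1}$. The group $H^i(M'\otimes W_j/\ell_{j-1})$ vanishes if
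\[
 H^i(M'\otimes u_j),\quad H^i(M'\otimes\ell_j),\quad\text{and}\quad H^{i+1}(M'\otimes\ell_{j-1})
\]
all do. By induction on the number of factors $W_j/\ell_{j-1}$, we may assume $M=M_0\otimes\bigotimes_j\ell_j^{t_j}$, where $M_0$ is a product of edge bundles from $X_{y-1}$. If $t_j=0$ for all $j\leq y-2$, then $M$ is a pullback and we are done. Otherwise let $s\leq y-2$ be minimal with $t_s>0$.

Push forward one $\PP^1$-bundle at a time. Forgetting $\ell_0,\ldots,\ell_{s-1}$ does not change the cohomology. For the bundle $p$ that forgets $\ell_{j-1}\subset W_j$, and for $c\geq1$, we have
\[
 p_*\ell_{j-1}^c=0,\qquad R^1p_*\ell_{j-1}^c=\det W_j\otimes\mathrm{D}^{c-2}W_j.
\]
The latter is filtered by the bundles $u_j^{a}\otimes\ell_j^{c-a}$ with $1\leq a\leq c-1$, and is zero if $c=1$. In each piece the exponent of $\ell_j$ is positive, so we can repeat.

After $d=y-1-s$ such steps, it remains to prove the vanishing of $H^{i-d}$ on $X_{y-1}$ for bundles
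\[
 M_0\otimes u_{s+1}^{a_{s+1}}\otimes\cdots\otimes u_{y-1}^{a_{y-1}},\qquad a_j\geq1.
\]
Each of these has at most $t-1$ factors, since a positive power of the trivial bundle $\ell_{y-1}$ has been dropped. In particular $d\leq t-1$ if any such bundle occurs, and so $i-d\geq1$. Now $u_{s+1}\otimes\cdots\otimes u_{y-1}\cong\det V_{A_s}^*$. Thus our bundle is $\det V_{A_s}^*$ times at most $t-1-d$ edge bundles. The vanishing follows, because $\det V_{A_s}^*$ is regular on $X_{y-1}$ by induction and Lemma~\ref{l.twist}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.sat}]
First suppose $b$ is standard. Let $X=X_n$ and $L=\bigotimes_{C\in D}\det V_C^*$. By the two lemmas, $H^0(X,L)$ is spanned by products of Pl\"ucker coordinates.

The lines $V_{\{i\}}$ define a map $\sigma\colon X\to\prod_i\PP(F_i)$, and we regard $z_i$ as homogeneous coordinates on $\PP(F_i)$. This map is dominant, since an invertible lower-triangular matrix gives the point $V_S=\mathrm{span}(z_i:i\in S)$.

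For $S=A_j\cup y$ with $j\geq1$, let $\Sigma_S\subset X$ be the zero scheme of $\ell_{j-1}\to\ell_j$. It is the preimage of the section $\ell_{j-1}=u_j$ of one of the $\PP^1$-bundles. So the $\Sigma_S$ are distinct prime divisors. For $C\in\cS_n$, the map
\[
 \bigotimes_{i\in C}V_{\{i\}}\to\det V_C\quad\text{has divisor}\quad\sum_{S\subseteq C}\Sigma_S.
\]
Indeed, for $C=A_j\cup y$ it is the tensor product of the map for $A_j$ with $\ell_0\to\ell_1\to\cdots\to\ell_j$. It follows that
\[
 L=\sigma^*\cO\big(m_{\{1\}}(D),\ldots,m_{\{n\}}(D)\big)\otimes\cO\Big(-\sum_Sm_S(D)\Sigma_S\Big),
\]
and that products of Pl\"ucker coordinates correspond to pullbacks of products of minors.

The divisor $\Sigma_S$ surjects onto $X_{y-1}$, so at its general point the lines $V_{\{i\}}$ with $i\in A_j$ span $V_{A_j}$. At such a point we also have $V_{\{y\}}\subseteq V_{A_{j-1}\cup y}=V_{A_j}$. Hence $\sigma$ maps $\Sigma_S$ into the projectivization of $Y_S$. For $f\in H^D_b$, the pullback $\sigma^*f$ therefore vanishes to order at least $m_S(D)$ along $\Sigma_S$. So $\sigma^*f\in H^0(X,L)$, and $f\in E^D_b$.

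If $b$ is strictly increasing and positive, inserting empty rows reduces us to the standard flag. In general put $b'_i=b_i+i$. Deleting the matrix columns numbered $b'_1,\ldots,b'_n$ turns $Z_{b'}$ into $Z_b$, and this projection respects the loci $Y_S$. So any $f\in H^D_b$ pulls back to an element of $H^D_{b'}=E^D_{b'}$. Setting the deleted variables to zero shows that $f\in E^D_b$.
\end{proof}

\section{Recurrence relations}\label{s.recursion}

\subsection{The main theorem}

For a weakly increasing flag $d$, put $d_0=0$ and
\[
 d(k,j)=(d_1,\ldots,d_{k-1},\,j,\,d_k,\ldots,d_{n-1})\qquad(d_{k-1}\leq j\leq d_k).
\]

\begin{theorem}\label{t.main}
Let $D$ be any $\Gamma$-free diagram.
\begin{enumerate}
\item[(a)] For every weakly increasing flag $b$ and every row $v$ of level $k\geq1$, there is an exact sequence of $B$-modules
\[
 0\to K_k\otimes H^{\partial_vD}_b\to E^D_b\to E^D_{b-\eps_v}\to0.
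\]
The module $H^{\partial_vD}_b$ is zero if $v$ is full, and equals $E^{D\setminus e}_b$ if $e$ is a border cell in row $v$.
\item[(b)] For every weakly increasing flag $d$,
\[
 \fS_{D,d}=\fS_{D,(0,d_1,\ldots,d_{n-1})}+\sum_{k=1}^n\ \sum_{j=d_{k-1}+1}^{d_k}x_j\,\ch H^{D-[k]+[k-1]}_{d(k,j)}.
\]
\item[(c)] If $D$ is clear, it satisfies \eqref{e.nst}.
\end{enumerate}
\end{theorem}

\begin{proof}
Deleting a border cell replaces a column by one of its truncations, so $D\setminus e$ is again $\Gamma$-free. Part (a) now follows from Lemma~\ref{l.kernel} and Proposition~\ref{p.sat}.

For (b), apply (a) to row $k$ and the flag $d(k,j)$, with $d_{k-1}<j\leq d_k$. Here $U=[k]$. The resulting identities telescope, because $d(n,d_n)=d$ and $d(k,d_{k-1})=d(k-1,d_{k-1})$. Part (c) follows from (a) and Lemma~\ref{l.iff}.
\end{proof}

\begin{corollary}\label{c.max}
Consider classes of diagrams closed under deleting rows or columns, inserting empty rows, adjoining truncations of columns, and adjoining columns $[j]$. The $\Gamma$-free diagrams form the unique largest such class whose clear members all satisfy \eqref{e.nst}.
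\end{corollary}

\begin{proof}
Each operation preserves $\Gamma$-freeness. A diagram that is not $\Gamma$-free can be reduced by deletions to $[\{1,3\},\{2,3\}]$. Insert an empty third row, adjoin $\{1\}$, $\{2\}$, and $[4]$, and then insert an empty second row. The result is $D_*$, which violates \eqref{e.nst} by Example~\ref{ex.bad}.
\end{proof}

\subsection{Percentage-avoiding diagrams}

Write $C\preceq C'$ if every element of $C\setminus C'$ is less than every element of $C'\setminus C$. Up to the order of its columns, a diagram is \define{\%-avoiding} when any two columns satisfy $C\preceq C'$ or $C'\preceq C$ \cite{rs,magyar}. We list the columns by increasing value of $\sum_{i\in C}2^i$. Then $C\preceq C'$ whenever $C$ comes before $C'$. We will use the following observation:
\begin{equation}\label{e.obs}
 \text{if $C\preceq C'$ for all $C'\in D$, and $j\notin C\ni j+1$, then $D$ is $j$-full.}
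\end{equation}

Let $\omega_i=x_1\cdots x_i$. Let $\tau_i$ be the transposition of $i$ and $i+1$, acting on rows or on variables, and let $\pi_if=(x_if-x_{i+1}\tau_if)/(x_i-x_{i+1})$. The Demazure character formula \cite[\S4]{magyar}, \cite[\S1]{lm} holds in all characteristics and says the following. If $(i_1,\ldots,i_l)$ is a reduced word and $G$ consists of $m_p\geq0$ copies of the column $\tau_{i_1}\cdots\tau_{i_p}[i_p]$ for each $p$, then
\begin{equation}\label{e.demazure}
 \fS_G=\pi_{i_1}\big(\omega_{i_1}^{m_1}\pi_{i_2}(\omega_{i_2}^{m_2}\cdots\pi_{i_l}(\omega_{i_l}^{m_l}))\big).
\end{equation}
An extra column $[i]$ multiplies the character by $\omega_i$. We need a standard consequence.

\begin{lemma}\label{l.pi}
If $G$ is \%-avoiding and $j$-full, then $\tau_jG$ is \%-avoiding and $\fS_G=\pi_j\fS_{\tau_jG}$.
\end{lemma}

\begin{proof}
No two columns have $j\in C\setminus C'$ and $j+1\in C'\setminus C$, so $\tau_j$ preserves the relation $\preceq$ among them.

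Apply Magyar's orthodontic procedure to $\tau_jG$. That is, discard all columns of the form $[i]$; exchange rows $i$ and $i+1$, where the first remaining column contains $i+1$ but not $i$; and repeat. By \eqref{e.obs}, at each exchange the upper row is strictly contained in the lower one. So no two rows are exchanged twice, and rows $j$ and $j+1$ of $\tau_jG$ are never exchanged. The resulting word $\mathbf{i}$ and the word $(j,\mathbf{i})$ are therefore both reduced. Apply \eqref{e.demazure} to each, noting that $\pi_j$ commutes with $\omega_i$ for $i\neq j$.
\end{proof}

\begin{theorem}\label{t.percent}
Let $D$ be \%-avoiding, with a descent at $k$ and border cell $e=(k,C)$. Then $\fS_D-x_k\fS_{D\setminus e}$ is symmetric in $x_k$ and $x_{k+1}$. Consequently, every clear \%-avoiding diagram satisfies \eqref{e.nst}.
\end{theorem}

\begin{proof}
A column $C'\not\subseteq[k-1]$ either has $\max C'>k$ or is contained in $C$. In both cases $C\preceq C'$, and hence $C\setminus k\preceq C'$. A column $C'\subseteq[k-1]$ has $C'\preceq C$, and hence $C'\preceq C\setminus k$. So $D\setminus e$ is \%-avoiding.

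Put $h(D)=\fS_D-x_k\fS_{D\setminus e}$. We use induction on the sum of the row indices of the boxes. Suppose the first column lies in $[k-1]$. If it is $[i]$, we factor out $\omega_i$. Otherwise \eqref{e.obs} provides $j\leq k-2$ with $h(D)=\pi_jh(\tau_jD)$, and the inductive hypothesis applies to $\tau_jD$. So we may assume no column lies in $[k-1]$, and then $C\preceq C'$ for all $C'$. The same reduction lets us assume $C=[r]\cup\{k\}$ with $r<k$.

A column containing a row $a$ with $r<a<k$ must contain $k$, because $C\preceq C'$. By the descent condition it also contains $k+1$. So rows $r+1,\ldots,k-1$ are contained in both row $k$ and row $k+1$.

For $r<j\leq k$, form a diagram by omitting the column $C$ and moving row $k$ up to position $j$, and let $g_j$ be its character. By Lemma~\ref{l.pi},
\[
 g_{j+1}=\pi_jg_j,\qquad \fS_D=\omega_r\,\pi_{k-1}\cdots\pi_{r+1}(x_{r+1}g_{r+1}),\qquad \fS_{D\setminus e}=\omega_rg_k.
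\]
The identity $\pi_j(x_jg)=x_{j+1}\pi_jg+x_jg$ now gives
\[
 h(D)=\omega_r\sum_{j=r+1}^{k-1}x_j\,\pi_{k-1}\cdots\pi_{j+1}g_j.
\]
In the diagram for $g_j$, rows $j+1,\ldots,k$ are contained in row $k+1$. So $g_j$ lies in the image of $\Pi=\pi_k\pi_{k-1}\cdots\pi_{j+1}$. The braid relations give $\pi_i\Pi=\Pi\pi_{i+1}$ for $j<i<k$. Thus $\pi_{k-1}\cdots\pi_{j+1}g_j$ lies in the image of $\pi_k$, and $h(D)$ is symmetric in $x_k$ and $x_{k+1}$.

It follows that $\Rop_{k+1}h(D)=\Rop_kh(D)$, that is,
\[
 \Rop_{k+1}\fS_D-\Rop_k\fS_D=x_k\Rop_{k+1}\fS_{D\setminus e}.
\]
By \eqref{e.R} and \eqref{e.lower}, $e$ is exact for $\rho^{k+1}$, and Lemma~\ref{l.iff} applies.
\end{proof}

\section{Arbitrary diagrams}\label{s.stable}

Now we drop all restrictions on the diagram. Say a row $a<v$ is \define{linked} to $v$ if there is a sequence $v=y_0,y_1,\ldots,y_r=a$ in which consecutive rows share a column and $y_1,\ldots,y_{r-1}>v$. Repeating columns does not affect this relation.

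\begin{theorem}\label{t.stable}
Let $D$ be any diagram, let $0<b_1<\cdots<b_n$, and let $e=(v,C)$ be the bottom box of a column.
\begin{enumerate}
\item[(a)] If some row linked to $v$ lies outside $C$, then $e$ is not exact.
\item[(b)] If every row linked to $v$ lies in $C$, there is an integer $N$ with the following property: $e$ is exact in every diagram obtained by repeating columns of $D$, provided $C$ occurs at least $N$ times.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $k=b_v$.

(a) We use the inclusion
\begin{equation}\label{e.uncross}
 E_b^{[C'\cap C'',\,C'\cup C'']}\subseteq E_b^{[C',C'']},
\end{equation}
a form of the column move of James and Peel \cite{jp}. For a constant flag, number the rows of $C'\cap C''$ first. Then $[C',C'']$ is $\Gamma$-free, and the left side lies in $H_b^{[C',C'']}$, so Proposition~\ref{p.sat} applies. Other flags follow by setting variables to zero.

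Choose a shortest sequence $y_0,\ldots,y_r$ linking $v$ to a row $a\notin C$, and let $T$ be its set of rows. By minimality, a column meets $T$ in at most one row or in two consecutive ones. Also $C\cap T=\{v\}$. Let $\nu$ be the order of vanishing along the linear subspace where $z_i=z_a$ for all $i\in T$. Put $\mu(C')=\max(|C'\cap T|-1,0)$, and let $\mu(D)$ be the sum of these numbers over the columns of $D$. Every minor on rows $C'$ has $\nu\geq\mu(C')$. Hence $\nu\geq\mu(D)$ on $E_b^{D\setminus e}$.

Choose columns $C_i\supseteq\{y_{i-1},y_i\}$ for $1\leq i\leq r$. Applying \eqref{e.uncross} successively, replace them by their union $C^+\supseteq T$ and $r-1$ columns that each meet $T$ once. This gives a diagram $D^+$ with $E^{D^+}_b\subseteq E^D_b$ and $\mu(D^+)=\mu(D)$.

We choose a minor for each column of $D^+$. For $C^+$ take the triangular minor $\prod_{i\in C^+}z_{i,b_i}$. It is divisible by $z_{vk}$ and has $\nu=r=\mu(C^+)$. For any other column $C'$ take the leading minor $\Delta_{C',[\,|C'|\,]}$. All leading minors are nonzero, since $b_i\geq i$. If $C'$ meets $T$, setting $z_i=z_a$ for $i=\min(C'\cap T)$ yields, up to sign, a leading minor of degree $\mu(C')$ in the rows of $T\setminus a$. So the chosen minor has $\nu=\mu(C')$.

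The product $f$ of these minors lies in $N_v$, and $\nu(f/z_{vk})=\mu(D)-1$. Thus $f\notin z_{vk}E^{D\setminus e}_b$.

(b) Let $\mathcal{R}$ be the direct sum of the modules $E_b^{D'}$, over all diagrams $D'$ made from copies of columns of $D$. It is a finitely generated algebra, graded by the multiplicities of the distinct columns. Let $\mathfrak{n}\subseteq\mathcal{R}$ be the ideal formed by the kernels $N_v$. Let $\mathfrak{p}\subseteq\mathfrak{n}$ be the ideal generated by the minors $\Delta_{C,J}$ with $k\in J$. We must show that $\mathfrak{n}/\mathfrak{p}$ vanishes in all degrees where $C$ has large multiplicity. Since $\mathfrak{n}$ is finitely generated, it suffices to show that for each homogeneous $f\in\mathfrak{n}$ and each nonzero $\alpha=\Delta_{C,J}$ with $k\notin J$, some $\alpha^mf$ lies in $\mathfrak{p}$.

Let $P$ consist of $v$ and the rows greater than $v$ that are connected to it through rows greater than $v$. By hypothesis, every column meeting $P$ is contained in $P\cup C$. By Cramer's rule, the rational functions $\lambda_j=\pm\Delta_{C,(J\setminus j)\cup k}/\alpha$, with suitable signs, satisfy
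\[
 z_{ik}=\sum_{j\in J}\lambda_jz_{ij}\qquad\text{for all }i\in C.
\]
Let $\phi$ be the substitution $z_{ik}\mapsto z_{ik}-\sum_j\lambda_jz_{ij}$ for $i\in P$, fixing the other variables. For $i\in C\setminus v$ the same formula reads $0\mapsto0$. So $\phi$ acts as a column operation on the submatrix with rows $P\cup C$, and it fixes minors whose rows avoid $P$. For every minor $\Delta$ belonging to a column $C'$ of $D$, we therefore have $\phi(\Delta)-\Delta\in\sum_j\lambda_jE_b^{[C']}$.

If $f$ is a combination of products of $m$ minors, it follows that $\alpha^m(f-\phi(f))\in\mathfrak{p}$. But $\phi(z_{vk})=0$, so $\phi(f)=0$.
\end{proof}

Write $mD$ for the diagram with each column of $D$ repeated $m$ times.

\begin{corollary}
Let $D$ be any clear diagram in which no two nonempty rows are adjacent. Then $mD$ satisfies \eqref{e.nst} for all sufficiently large $m$.
\end{corollary}

\begin{proof}
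Each nonempty row $y$ is a descent, and the column $C_y$ of its border cell contains every earlier row that shares a column with $y$. If a linking sequence has intermediate rows, both neighbors of the largest one $y$ lie in $C_y$, so $y$ can be omitted. Hence every row linked to a descent $k$ lies in $C_k$. After deleting the empty row $k+1$, the flag $\rho^{k+1}$ is strictly increasing. Apply Theorem~\ref{t.stable}(b) and Lemma~\ref{l.iff}.
\end{proof}

\section{Examples and applications}\label{s.apps}

\subsection{Translucent diagrams}

A diagram is \define{translucent} if it has at most one column, or if it is clear and $s_kD$ is translucent for every descent $k$. The transparent diagrams of \cite{anderson} are a special case.

\begin{proposition}
Translucent diagrams are $\Gamma$-free. Hence the character formulas of \cite[\S5]{anderson} for transparent and translucent diagrams are valid.
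\end{proposition}

\begin{proof}
Use induction on the number of boxes; single columns are $\Gamma$-free. Otherwise the last nonempty row $y$ is a descent, with border cell $e=(y,C)$. The diagram $s_yD$ is $D\setminus e$ with an empty row inserted, so $D\setminus e$ is $\Gamma$-free. Since $C$ contains every column through row $y$, the diagram $D$ is also $\Gamma$-free. The formulas in question use \eqref{e.nst} only for clear translucent diagrams, and Theorem~\ref{t.main}(c) supplies it.
\end{proof}

\subsection{Positive recursions for partial flags}

When $D$ is not clear, the modules $H$ in Theorem~\ref{t.main}(b) need not be flagged Schur modules. Often one can avoid them by lowering the levels in another order, using only the steps
\begin{equation}\label{e.steps}
 \fS_{D,b}=\begin{cases}
 \fS_{D,b-\eps_v}&\text{if $v$ is full,}\\
 \fS_{D,b-\eps_v}+x_{b_v}\fS_{D\setminus e,b}&\text{if $e=(v,C)$ is a border cell.}
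 \end{cases}
\end{equation}
The base cases are the empty diagram, with character $1$, and pairs with a nonempty row of level $0$, with character $0$. Call $(D,b)$ \define{resolvable} if it is a base case, or if it admits a step \eqref{e.steps} in which the pairs on the right are resolvable. Base cases are saturated. By Corollary~\ref{c.step} and induction, resolvable pairs are saturated and all the steps used are valid. So \eqref{e.steps} computes their characters without cancellation.

A diagram is \define{northwest} if its columns can be ordered so that each row $i$ is an initial segment of the union $Q_i$ of rows $i,i+1,\ldots,n$. Rothe diagrams and their multiples are northwest. A diagram is a \define{rooted forest} if each row has at most one box that is not the top box of its column. For example, $[\{1,2\},\{1,3\},\{2,4\},\{3,5\}]$ is a rooted forest that is neither clear nor \%-avoiding.

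\begin{theorem}\label{t.positive}
If $D$ is northwest or a rooted forest, and $b$ is weakly increasing, then $(D,b)$ is resolvable.
\end{theorem}

\begin{proof}
Discard empty rows as they arise, and let $k$ be the largest level. Each step decreases the number of boxes plus the sum of the levels. So it suffices to show that, outside the base cases, we can always continue.

\emph{Northwest diagrams.} Consider the numberings of the rows for which $D$ is northwest and $b$ is weakly increasing. Choose one in which the first row $v$ of level $k$ is as short as possible. Let $I$ be the longest initial segment of row $v$ contained in $Q_{v+1}$.

If $I\neq\emptyset$, we claim that row $v+1$ contains $I$. Both are initial segments of $Q_{v+1}$. If row $v+1$ were a proper initial segment of $I$, we could exchange rows $v$ and $v+1$, contradicting minimality.

If $I$ is all of row $v$, then $v$ is full. Otherwise the next box $e=(v,C)$ of row $v$ is the bottom of its column. For $a<v$ with $a\notin C$, every column containing $a$ lies to the left of $C$. So the columns containing $\{a,v\}$ belong to $I$, and $e$ is a border cell. Deleting the bottom box of a column preserves the northwest property, and $b-\eps_v$ is weakly increasing. Thus we can continue.

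\emph{Rooted forests.} This class is closed under deleting boxes. The incidence graph of rows and columns has no cycle, since the last row of a cycle would violate the definition. Let $P$ be the set of rows of level $k$. Following Liu's almost perfect matchings \cite{liu-forest}, we maintain a set $M$ of boxes in the rows of $P$, no two in the same row or column, such that:
\begin{enumerate}
\item[(i)] $M$ covers every column that meets $P$ and has at least two boxes;
\item[(ii)] $M$ covers every row of $P$ that has at least two boxes.
\end{enumerate}

A failure of (ii) at one row can be repaired as follows. Add a box of that row to $M$, and discard any other box of $M$ in its column. If a row is thereby uncovered and has another box, repeat with that box. This walk ends because there are no cycles. It uncovers no column, and leaves no new failure of (ii). Initially $P$ is a final segment of the rows. So we obtain $M$ by taking the bottom boxes of the columns in (i), which lie in distinct rows, and making repairs.

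Suppose some $v\in P$ is uncovered, so it has a single box $(v,C)$. If $|C|\geq2$, then $v$ is full by (i). If $|C|=1$, the box is a border cell. In both cases $M$ still serves after the step.

Suppose instead that all of $P$ is covered. Since there are no cycles, some $e=(v,C)\in M$ has $C\cap P=\{v\}$. For $a\notin P\cup C$, at most one column contains $\{a,v\}$, and by (i) such a column contains another row of $P$. So $e$ is a border cell. The set $M\setminus e$ serves for $(D,b-\eps_v)$, and after a repair at $v$ if necessary, it serves for $(D\setminus e,b)$.

When $P$ is exhausted the flag is weakly increasing again, and we start over at the next level.
\end{proof}

\begin{example}
Take $D=[\{1,2\},\{1,3\}]$, which is not clear, and $b=(2,3,4)$. Use the border cell in row $3$ and then the one in row $2$. Up to empty rows, both deletions leave $[\{1\},\{1,2\}]$ with flag $(2,3)$. Its character is
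\[
 \kappa=x_1x_2(x_1+x_2)+x_3(x_1^2+x_1x_2+x_2^2).
\]
Hence
\[
 \fS_{D,b}=\fS_{D,(2,2,3)}+(x_3+x_4)\kappa=x_1x_2(x_1x_2+x_1x_3+x_2x_3)+(x_3+x_4)\kappa,
\]
and $\dim E^D_b=13$.
\end{example}

\begin{remark}
Some $\Gamma$-free diagrams admit no complete branching rule for their Specht modules \cite[\S4]{liu}. For this reason we do not expect Theorem~\ref{t.positive} to extend to the whole range of Theorem~\ref{t.main}.
\end{remark}

\begin{thebibliography}{NST}

\bibitem[An]{anderson} D.~Anderson, \emph{Filtrations and recursions for Schubert modules}, arXiv:2408.16694, version of February 22, 2026.

\bibitem[BC]{bc} W.~Bruns and A.~Conca, \emph{Products of Borel fixed ideals of maximal minors}, arXiv:1601.03987.

\bibitem[JP]{jp} G.~D.~James and M.~H.~Peel, \emph{Specht series for skew representations of symmetric groups}, J. Algebra 56 (1979), 343--364.

\bibitem[KP]{kp} W.~Kra\'skiewicz and P.~Pragacz, \emph{Schubert functors and Schubert polynomials}, European J. Combin. 25 (2004), 1327--1344.

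\bibitem[LM]{lm} V.~Lakshmibai and P.~Magyar, \emph{Standard monomial theory for Bott-Samelson varieties of $GL(n)$}, arXiv:alg-geom/9703020.

\bibitem[Le]{lehel} J.~Lehel, \emph{A characterization of totally balanced hypergraphs}, Discrete Math. 57 (1985), 59--65.

\bibitem[Li1]{liu-forest} R.~I.~Liu, \emph{Matching polytopes and Specht modules}, arXiv:0910.0523.

\bibitem[Li2]{liu} R.~I.~Liu, \emph{Complete branching rules for Specht modules}, arXiv:1507.07287.

\bibitem[M1]{magyar-bw} P.~Magyar, \emph{A Borel-Weil theorem for Schur modules}, arXiv:alg-geom/9411014.

\bibitem[M2]{magyar} P.~Magyar, \emph{Bott-Samelson varieties and configuration spaces}, arXiv:alg-geom/9611019.

\bibitem[NST]{nst} P.~Nadeau, H.~Spink, and V.~Tewari, \emph{Schubert polynomial expansions revisited}, arXiv:2407.02375.

\bibitem[RS]{rs} V.~Reiner and M.~Shimozono, \emph{Percentage-avoiding, northwest shapes and peelable tableaux}, J. Combin. Theory Ser. A 82 (1998), 1--73.

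\end{thebibliography}

\end{document}
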